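\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\LR}{\mathbf{L}(\mathbb{R})}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\nonM}{\operatorname{non}(\mathcal{M})}
\newcommand{\Coll}{\operatorname{Coll}(\omega,{<}\kappa)}
\newcommand{\avec}{\mathfrak{a}_{\mathrm{vec},\F}}
\DeclareMathOperator{\supp}{supp}
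\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pat}{pat}

\title[Fullness and definability of mad families]{Fullness and definability of mad families of vector spaces: a dichotomy between fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yung showed in $\mathsf{ZFC}$ that a vector space of dimension $\aleph_0$ over a countable field carries a full maximal almost disjoint (mad) family of subspaces. We prove that over $\F_2$ every mad family of subspaces is full. Over each of the other countable fields, we construct a mad family of block subspaces which is closed, completely separable and not full. This settles Smythe's problems on fullness and on the existence of analytic mad families for all countable fields. We also show that Solovay's model has no mad family of subspaces over $\F_2$, and that a mad family of arbitrary subspaces has size at least $\nonM$.
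\end{abstract}

\maketitle

\section{Introduction}

Fix a countable field $\F$ and an $\F$-vector space $E$ of dimension $\aleph_0$. A family of infinite-dimensional subspaces of $E$ is \emph{almost disjoint} when any two of its members meet in a finite-dimensional space. It is \emph{mad} when it is also infinite and maximal. Smythe \cite{S19} associated to each mad family $\A$ the collection $\HH(\A)$ of block subspaces that have infinite-dimensional intersection with infinitely many members of $\A$. He called $\A$ \emph{full} if $\HH(\A)$ obeys a weak pigeonhole principle (Definition \ref{def:full}), and he posed two problems.

\begin{prob}[Smythe \cite{S19}]\label{prob:full}
Can one prove in $\mathsf{ZFC}$ that some mad family of subspaces is full? Can one prove that all of them are?
\end{prob}

\begin{prob}[Smythe \cite{S19}]\label{prob:def}
Can a mad family of subspaces be analytic? Do large cardinals exclude such families from $\LR$?
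\end{prob}

Mathias \cite{M77} proved that no mad family of subsets of $\omega$ is analytic. Using the local Ramsey theory of \cite{S18}, Smythe obtained the same conclusion for full mad families of subspaces. He also constructed a full mad family from $\mathfrak{p}=\mathfrak{c}$. Yung removed this hypothesis, which answered the first half of Problem \ref{prob:full}.

\begin{theorem}[Yung {\cite[Theorems 1.5 and 1.6]{Y25}}]\label{thm:yung}
Over every countable field, some mad family of block subspaces is full, and some mad family of block subspaces is completely separable.
\end{theorem}

The second half was left open as Problem 8.1 of \cite{Y25}. As for Problem \ref{prob:def}, Horowitz--Shelah \cite{HS22} ruled out analytic mad families over $\F_2$. They asked about the other fields, and suggested that a Borel example might exist there. Our main theorem answers these questions for every countable field.

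\begin{theorem}\label{thm:main}
Let $\F$ be a countable field.
\begin{enumerate}
\item If $\F=\F_2$, then every mad family of subspaces of $E$ is full.
\item If $\F\neq\F_2$, then there is a mad family of block subspaces of $E$ which is closed, completely separable and not full.
\end{enumerate}
\end{theorem}

Part (1) replaces ``some'' by ``every'' in the first assertion of Theorem \ref{thm:yung}, and part (2) shows that this is possible over no other field. Part (2) also improves the second assertion of Theorem \ref{thm:yung}, since it gives a closed family in place of one obtained by a recursion of length $\mathfrak{c}$. Together with the theorem of Horowitz--Shelah, we get the following equivalence.

\begin{corollary}
For a countable field $\F$, the following are equivalent:
\begin{enumerate}
\item $\F=\F_2$.
\item Every mad family of subspaces over $\F$ is full.
\item No mad family of subspaces over $\F$ is analytic.
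\item No mad family of block subspaces over $\F$ is closed.
\end{enumerate}
\end{corollary}

A closed family belongs to $\LR$, so over $\F\neq\F_2$ there is always a mad family in $\LR$. Over $\F_2$, Yung \cite[Corollary 1.8]{Y25} showed that $\LR$ has no \emph{full} mad family after the L\'evy collapse of a \emph{Mahlo} cardinal. We drop fullness and use only an inaccessible cardinal. This gives the analogue of T\"ornquist's theorem \cite{T18} and, with Theorem \ref{thm:main}(2), answers Problem 8.3 of \cite{Y25}.

\begin{theorem}\label{thm:solovay}
Suppose that $\kappa$ is inaccessible and $G$ is $\Coll$-generic over $\VV$. In $\VV[G]$, no mad family of subspaces over $\F_2$ is definable from reals and ordinals. In particular, $\LR^{\VV[G]}$ contains none.
\end{theorem}

Horowitz--Shelah announced in \cite{HS22} that a different model of $\mathsf{ZF}+\mathsf{DC}$ without mad families over $\F_2$ can be obtained with no large cardinals.

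Lastly, let $\avec^*$ be the least size of a mad family of subspaces, and $\avec$ the least size of a mad family of block subspaces. The bound $\nonM\leq\avec$ is due to Brendle--Garc\'ia \'Avila \cite{BG17} for $\F_2$ and to Smythe \cite{S19} in general. For $\avec^*$, uncountability is proved in \cite{Y25}, and Problem 8.2 there asks for the following inequality.

\begin{theorem}\label{thm:nonM}
If $\A$ is an almost disjoint family of subspaces with $2\leq|\A|<\nonM$, then $\A$ is not maximal. Hence $\nonM\leq\avec^*$.
\end{theorem}

Our proofs use several earlier ideas. Over $\F_2$ we rely on the Galvin--Glazer proof of Hindman's theorem (see \cite{HiSt}). We also take from \cite{HS22} the method of building two generic objects side by side, using an idempotent ultrafilter to give them common vectors. The proof of Theorem \ref{thm:solovay} adapts that argument to the L\'evy collapse. What we add in order to obtain fullness is control over the \emph{sum} of the two resulting subspaces. Over the other fields we count the oscillations of a vector, as Laflamme--Nguyen Van Th\'e--Pouzet--Sauer \cite{LNPS} do in their work on partitions of vector spaces. Sequences whose terms encode their predecessors go back at least to Maurey--Rosenthal \cite{MR77}, and coding also underlies the Borel maximal eventually different family of Horowitz--Shelah \cite{HS16}. The new ingredients here are a metric separation rule for the codes and Lemma \ref{lem:key}, which turns that rule into maximality.

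The sections are arranged in the following way.
\begin{enumerate}
\item[(\S\ref{sec:setup})] We fix notation and define fullness and complete separability.
\item[(\S\ref{sec:ad})] We prove Theorem \ref{thm:nonM} and deduce a description of $\HH(\A)$.
\item[(\S\ref{sec:two})] We work over $\F_2$ and prove Theorem \ref{thm:main}(1).
\item[(\S\ref{sec:closed})] We construct the closed mad family of Theorem \ref{thm:main}(2).
\item[(\S\ref{sec:solovay})] We apply the lemmas of \S\ref{sec:two} to prove Theorem \ref{thm:solovay}.
\item[(\S\ref{sec:end})] We record some remaining questions.
\end{enumerate}

\section{Vector spaces and block subspaces}\label{sec:setup}

\subsection{Setup and notation}
Fix a basis $(e_n)_{n<\omega}$ of $E$. Let $\lambda_n(x)$ be the coefficient of $e_n$ in $x$, and put $\supp(x):=\{n:\lambda_n(x)\neq0\}$. All subspaces contain $0$, and we write $U^\times:=U\setminus\{0\}$.

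\begin{notation}\hfill
\begin{enumerate}
\item For $x\in E^\times$, $\min x$ and $\max x$ are the least and greatest elements of $\supp(x)$. We call $x$ \emph{normalised} if $\lambda_{\min x}(x)=1$.
\item For $I\subseteq\omega$, let $x\res I:=\sum_{n\in I}\lambda_n(x)e_n$.
\item We write $x<y$ if $\max x<\min y$. A \emph{block sequence} is a $<$-increasing sequence of non-zero vectors. The infinite ones form the set $E^{[\infty]}$, and their spans are the \emph{block subspaces}.
\item Angle brackets denote linear span. For $A,B\in E^{[\infty]}$, $A\leq B$ means $\spn{A}\subseteq\spn{B}$.
\item For sequences, $a\sqsubseteq b$ means that $a$ is an initial segment of $b$, and $b\res n$ is the initial segment of length $n$.
\item For subspaces, $U\subseteq^*V$ means that $U\subseteq V+K$ for some finite-dimensional $K$. We call $U$ and $V$ \emph{compatible} if $U\cap V$ is infinite-dimensional.
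\end{enumerate}
\end{notation}

An infinite-dimensional subspace has non-zero vectors $x$ with $\min x$ arbitrarily large, so it contains a block subspace. A block subspace determines its block basis up to scalars.

There are two natural topologies. The set $E^{[\infty]}$ is a subspace of $E^\omega$ with $E$ discrete, and the set of infinite-dimensional subspaces is a subspace of $2^E$. The family in Theorem \ref{thm:main}(2) will be closed in both of these spaces.

\begin{lemma}\label{lem:dim}
If $V,W,K$ are subspaces and $K$ is finite-dimensional, then
\[
\dim((V+K)\cap W)\leq\dim(V\cap W)+\dim K.
\]
\end{lemma}

\begin{proof}
The natural map $(V+K)\cap W\to(V+K)/V$ has kernel $V\cap W$.
\end{proof}

\subsection{Fullness and complete separability}
Let $\A$ be a mad family. Call a subspace \emph{$\A$-positive} if it is compatible with infinitely many members of $\A$, and let
\[
\HH(\A):=\{B\in E^{[\infty]}:\spn{B}\text{ is $\A$-positive}\}.
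\]
This set is non-empty, as it contains $(e_n)_{n<\omega}$.

\begin{definition}[\cite{S19,Y25}]\label{def:full}\hfill
\begin{enumerate}
\item A set $Y\subseteq E$ is \emph{$\HH(\A)$-dense below} $A\in\HH(\A)$ if every $B\leq A$ in $\HH(\A)$ has some $C\leq B$ in $E^{[\infty]}$ with $\spn{C}^\times\subseteq Y$.
\item $\A$ is \emph{full} if, whenever $Y$ is $\HH(\A)$-dense below $A\in\HH(\A)$, some $B\leq A$ in $\HH(\A)$ satisfies $\spn{B}^\times\subseteq Y$.
\item $\A$ is \emph{completely separable} if every $\A$-positive subspace contains a member of $\A$.
\end{enumerate}
\end{definition}

Yung states (3) for the subspaces in a class $\mathcal{I}^+(\A)$. For mad $\A$ these are exactly the $\A$-positive subspaces \cite[\S4.2]{Y25}.

\section{Almost disjoint families of subspaces}\label{sec:ad}

\subsection{Proof of Theorem \ref{thm:nonM}}
We use the following theorem of Bartoszy\'nski \cite{B87} (see also \cite[\S5]{B10}). Given fewer than $\nonM$ functions from a countably infinite set $I$ to $\omega$, there is a $g:I\to\omega$ which agrees with each of them at only finitely many points.

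\begin{proof}[Proof of Theorem \ref{thm:nonM}]
Fix $W\in\A$ and a basis $(w_j)_{j<\omega}$ of $W$. Since $|\A|\geq2$, the codimension of $W$ is infinite. Choose $(u_n)_{n<\omega}$ linearly independent modulo $W$. For $s\in\omega^n$ and $V\in\A\setminus\{W\}$, let
\[
K_s:=\spn{u_i+w_{s(i)}:i<n}+\spn{u_n},\qquad
\varphi_V(s):=\{j:w_j\in V+K_s\}.
\]
By Lemma \ref{lem:dim}, $\varphi_V(s)$ is finite, and $|\varphi_V(s)|\leq2n+1$ once $n\geq\dim(V\cap W)$.

Fix bijections $c_n:\omega\to\omega^{2n+1}$, and let $I:=\{(s,i):s\in\omega^{<\omega},\ i\leq2|s|\}$. List $\varphi_V(s)$ as $j_0<j_1<\cdots$ and put $f_V(s,i):=c_{|s|}(j_i)(i)$, or $0$ if $j_i$ does not exist. Take $g:I\to\omega$ which agrees with each $f_V$ only finitely often. Define $z\in\omega^\omega$ recursively by
\[
c_n(z(n))=(g(z\res n,i))_{i\leq2n}.
\]
If $z(n)$ is the element $j_i$ of $\varphi_V(z\res n)$ and $i\leq 2n$, then $g(z\res n,i)=f_V(z\res n,i)$. So for each $V\neq W$ in $\A$ there is an $n_V$ such that $z(n)\notin\varphi_V(z\res n)$ for all $n\geq n_V$.

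Let $x_n:=u_n+w_{z(n)}$ and $X:=\spn{x_n:n<\omega}$. Then $X$ is infinite-dimensional and $X\cap W=\{0\}$. For $n\geq n_V$ we have $x_n\notin V+\spn{x_i:i<n}$, because otherwise $w_{z(n)}\in V+K_{z\res n}$. Therefore $X\cap V\subseteq\spn{x_i:i<n_V}$, and $X$ is almost disjoint from every member of $\A$.
\end{proof}

\subsection{Positive subspaces}

\begin{lemma}\label{lem:positive}
Let $\A$ be a mad family and $U$ an infinite-dimensional subspace.
\begin{enumerate}
\item If $U\subseteq^*V\in\A$, then $U$ is compatible with $V$ and with no other member of $\A$.
\item If $U$ is not $\A$-positive, then $U\subseteq^*V$ for some $V\in\A$.
\item If $U$ is $\A$-positive, then $\spn{B}\subseteq U$ for some $B\in\HH(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:dim}.

For (2), the infinite-dimensional spaces of the form $U\cap V$ with $V\in\A$ make up a finite maximal almost disjoint family in $U$. By Theorem \ref{thm:nonM}, applied to $U$ in place of $E$, this family has a single member $U\cap V$. By maximality, any complement of $U\cap V$ in $U$ is finite-dimensional.

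For (3), take distinct $V_0,V_1\in\A$ compatible with $U$. Choose the terms of a block sequence $B$ alternately from $U\cap V_0$ and $U\cap V_1$. Then $\spn{B}$ is compatible with two members of $\A$, so it is $\A$-positive by (1) and (2).
\end{proof}

\section{Fullness over the two-element field}\label{sec:two}

In this section $\F=\F_2$. Thus a subspace is infinite-dimensional iff it is infinite.

\subsection{Idempotent ultrafilters}
The sum of two ultrafilters on $E$ is given by
\[
Y\in p+q\iff\{x\in E:x+Y\in q\}\in p.
\]
This operation is associative, and $p\mapsto p+q$ is continuous for each $q$. By the Ellis--Numakura lemma, every non-empty compact set of ultrafilters closed under $+$ contains an \emph{idempotent}, that is, some $p$ with $p+p=p$ (see \cite{HiSt}).

For an idempotent $p$ and $Y\in p$, put $Y^\star:=\{x\in Y:x+Y\in p\}$. Then $Y^\star\in p$, and $x+Y^\star=(x+Y)^\star\in p$ for every $x\in Y^\star$. Hence, for every finite subspace $K$,
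\begin{equation}\label{eq:GG}
K^\times\subseteq Y^\star\implies\{x:(K+\spn{x})^\times\subseteq Y^\star\}\in p,
\end{equation}
since the set on the right includes $\bigcap_{y\in K}(y+Y^\star)$.

\begin{definition}
Let $V_0,V_1$ be subspaces. A family $p$ of subsets of $E$ \emph{links} $V_0$ and $V_1$ if it is closed under finite intersections and $(Y+Y)\cap V_i$ is infinite for all $Y\in p$ and $i<2$.
\end{definition}

Every member of such a family is infinite.

\begin{lemma}\label{lem:idempotent}
If a subspace $U$ is compatible with both $V_0$ and $V_1$, then some idempotent ultrafilter containing $U$ links $V_0$ and $V_1$.
\end{lemma}

\begin{proof}
For $i<2$, let $q_i$ be a non-principal ultrafilter containing $U\cap V_i$. The ultrafilters containing $U$ form a compact set closed under $+$. So does the subset consisting of all $q+q_0+q_1$ with $U\in q$. Let $p=q+q_0+q_1$ be an idempotent in this subset. We also have $p=(q+q_0)+q_1+p$. So for each $i<2$ we can write $p=q'+q_i+q''$ for some ultrafilters $q',q''$.

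Given $Y\in p$, there is an $x$ with $x+Y\in q_i+q''$. The set
\[
D:=\{v\in V_i:v+x+Y\in q''\}
\]
belongs to $q_i$, so it is infinite. For $v,v'\in D$, pick $y\in(v+x+Y)\cap(v'+x+Y)$. Then $v+v'=(v+x+y)+(v'+x+y)\in Y+Y$. Thus $D+D\subseteq(Y+Y)\cap V_i$.
\end{proof}

The next lemma is stated for an arbitrary partial order because we use it again in \S\ref{sec:solovay}.

\begin{lemma}\label{lem:two}
Let $\A$ be a mad family, and let $p$ link two distinct members $V_0,V_1$ of $\A$. Let $\PP$ be a non-empty partial order, and let sets $Z(s)\subseteq E$ be given for $s\in\PP$ so that:
\begin{enumerate}
\item $Z(s)\subseteq Z(t)$ whenever $t\leq s$;
\item $Z^+(s):=\bigcup_{t\leq s}Z(t)$ belongs to $p$ for every $s$.
\end{enumerate}
Given countably many dense subsets of $\PP$, there is a decreasing sequence $(s_n)_{n<\omega}$ meeting each of them such that $\spn{\bigcup_nZ(s_n)}$ is $\A$-positive.
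\end{lemma}

\begin{proof}
We build two decreasing sequences $(s_n)_{n<\omega}$ and $(s'_n)_{n<\omega}$. Suppose that their last terms so far are $s$ and $s'$. The set $Y:=Z^+(s)\cap Z^+(s')$ is in $p$. So, for any finite $K\subseteq E$, we can find $t\leq s$ and $t'\leq s'$ achieving any one of the following:
\begin{enumerate}
\item[(a)] $t$ and $t'$ lie in a prescribed dense set.
\item[(b)] $Z(t)\cap Z(t')$ has an element outside $K$.
\item[(c)] For a prescribed $i<2$, $(Z(t)+Z(t'))\cap V_i$ has an element outside $K$.
\end{enumerate}
For (b), use any element of $Y\setminus K$. For (c), choose $x,x'\in Y$ with $x+x'\in V_i\setminus K$, and then choose $t,t'$ with $x\in Z(t)$ and $x'\in Z(t')$.

Carry out all of these countably many tasks, and put $R:=\spn{\bigcup_nZ(s_n)}$ and $R':=\spn{\bigcup_nZ(s'_n)}$. Then $R\cap R'$ is infinite, and $R+R'$ is compatible with both $V_0$ and $V_1$.

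Suppose that neither $R$ nor $R'$ is $\A$-positive. By Lemma \ref{lem:positive}(2), $R\subseteq^*V$ and $R'\subseteq^*V'$ for some $V,V'\in\A$. Lemma \ref{lem:positive}(1) applied to $R\cap R'$ gives $V=V'$. But then $R+R'\subseteq^*V$, so $R+R'$ is compatible with only one member of $\A$, a contradiction. Hence one of the two sequences is as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
We first show that Hindman's theorem holds inside $\HH(\A)$.

\begin{theorem}\label{thm:hindman}
Let $\A$ be a mad family over $\F_2$ and $U$ an $\A$-positive subspace. For every partition of $U^\times$ into finitely many pieces, there is a $B\in\HH(\A)$ such that $\spn{B}^\times$ is included in one piece.
\end{theorem}

\begin{proof}
Choose distinct $V_0,V_1\in\A$ compatible with $U$, and take $p$ from Lemma \ref{lem:idempotent}. Since $p$ is non-principal, some piece $Y$ belongs to $p$. Let $\PP$ consist of the finite subspaces $K$ with $K^\times\subseteq Y^\star$, ordered by reverse inclusion, and let $Z(K):=K$. By \eqref{eq:GG}, Lemma \ref{lem:two} applies. It gives a chain in $\PP$ whose union $R$ is $\A$-positive, and clearly $R^\times\subseteq Y$. Now apply Lemma \ref{lem:positive}(3) to $R$.
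\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $Y$ be $\HH(\A)$-dense below $A\in\HH(\A)$. By Theorem \ref{thm:hindman}, there is a $B\leq A$ in $\HH(\A)$ with $\spn{B}^\times$ either included in $Y$ or disjoint from $Y$. Density rules out the second case.
\end{proof}

\section{Construction of a closed mad family of subspaces}\label{sec:closed}

In this section $\F\neq\F_2$, and we fix $\mu\in\F\setminus\{0,1\}$. Our family will consist of the spans of the branches of a tree $T$ of finite block sequences. Each node $a$ receives a set $S_a$ of vectors by which it may be extended. We keep the sets $\spn{a}+S_a$ far apart, which makes the family almost disjoint. We then show that a subspace can miss $S_a$ only if it is already compatible with the span of a branch.

\subsection{Patterns and oscillation}
Let $x\in E^\times$ have support $i_0<\cdots<i_n$. The \emph{pattern} of $x$ is
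\[
\pat(x):=\left\{\left(i_j,\,i_{j+1},\,\frac{\lambda_{i_{j+1}}(x)}{\lambda_{i_j}(x)}\right):j<n\right\}.
\]
We say that a triple $(i,i',\xi)$ \emph{starts at} $i$ and has \emph{label} $\xi$. The \emph{oscillation} $\osc(x)$ is the number of triples in $\pat(x)$ whose label is not $1$. For $x,y\in E^\times$, let
\[
d(x,y):=\begin{cases}
|\pat(x)\mathbin{\triangle}\pat(y)|&\text{if }\max x=\max y,\\
\infty&\text{otherwise.}
\end{cases}
\]
The function $d$ is symmetric and satisfies the triangle inequality. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(P1)] Multiplication by a non-zero scalar does not change $\pat(x)$. At most one triple of $\pat(x)$ starts at any given $i$.
\item[(P2)] If $x<y$, then $\pat(x+y)$ is the disjoint union of $\pat(x)$, $\pat(y)$ and a single triple $(\max x,\min y,\xi)$. In particular, $d(x+y,y)=|\supp(x)|$.
\item[(P3)] For $x,w\in E^\times$, the vector $w\res[\min x,\max x]$ is a non-zero multiple of $x$ iff $\min x\in\supp(w)$ and $\pat(x)\subseteq\pat(w)$.
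\end{enumerate}

\subsection{The tree}
Let $\mathcal{N}$ be the countable set of finite block sequences of normalised vectors, including the empty sequence. Fix an injection $\iota:\mathcal{N}\to\omega$ such that
\begin{equation}\label{eq:index}
\iota(a)\geq\max y+2\quad\text{for every term $y$ of $a$}.
\end{equation}
Put $m_k:=30^k$. Then $m_k>k$, and
\begin{equation}\label{eq:growth}
m_l-l\geq26m_k\quad\text{whenever }k<l.
\end{equation}
We define sets $S_a\subseteq E^\times$ for $a\in\mathcal{N}$. Along with them we define
\begin{align*}
C_a&:=\{u+t:u\in\spn{a},\ t\in S_a\},\\
T&:=\{a=(y_i)_{i<n}\in\mathcal{N}:y_i\in S_{a\res i}\text{ for all }i<n\}.
\end{align*}

\begin{definition}\label{def:S}
Let $a\in\mathcal{N}$ and $k:=\iota(a)$. A vector $t\in E^\times$ belongs to $S_a$ iff:
\begin{enumerate}
\item[(S1)] $a\in T$ and $\min t\geq k$;
\item[(S2)] $\osc(t)$ is divisible by $12m_k$;
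\item[(S3)] $d(t,w)>m_k$ whenever $\iota(b)>k$ and $w\in C_b$.
\end{enumerate}
\end{definition}

This is a legitimate recursion. We decide whether $t\in S_a$ by upward recursion on $n:=\max t$ and, for fixed $n$, by \emph{downward} recursion on $\iota(a)$. If $\iota(a)>n$, then (S1) fails, so only finitely many $a$ need to be considered at stage $n$. If $\iota(a)\leq n$, then by \eqref{eq:index} earlier stages have decided whether $a\in T$. In (S3), only vectors $w$ with $\max w=n$ matter. Such a $w\in C_b$ has the form $u+s$ with $u\in\spn{b}$, $s\in S_b$ and $\max s=n$. These $s$ are already known, because $\iota(b)>\iota(a)$.

The set $T$ contains $\emptyset$ and is closed under initial segments. By (P1), each $S_a$ is closed under multiplication by non-zero scalars. If $t\in S_a$ is normalised, then $a^\frown t\in T$.

\begin{lemma}\label{lem:separated}
If $k=\iota(a)<\iota(b)$, $v\in C_a$ and $w\in C_b$, then $d(v,w)>m_k-k$. In particular, the sets $C_a$ are pairwise disjoint.
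\end{lemma}

\begin{proof}
Write $v=u+t$ with $u\in\spn{a}$ and $t\in S_a$. Since $\supp(u)\subseteq[0,k)$ and $\min t\geq k$, we have $d(v,t)\leq k$ by (P2). By (S3), $d(t,w)>m_k$. Now use the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:node}
Suppose that $x\in E^\times$ lies in the span of some node of $T$. Then there is a node $\nu(x)\in T$ such that, for all $c\in T$,
\[
x\in\spn{c}\iff\nu(x)\sqsubseteq c.
\]
\end{lemma}

\begin{proof}
Suppose that $x\in\spn{c}$, where $c=(y_j)_{j<n}\in T$. Let $y_i$ be the last term with a non-zero coefficient in $x$, and let $a:=c\res i$. Then $x\in C_a$, so by Lemma \ref{lem:separated} the node $a$ depends only on $x$. The same is true of $y_i$, which is the normalised multiple of $x\res[\iota(a),\infty)$. Put $\nu(x):=a^\frown y_i$.
\end{proof}

Call two non-zero vectors $x,y$ \emph{coherent} if they lie in the span of a single node of $T$. Equivalently, $\nu(x)$ and $\nu(y)$ are both defined and are $\sqsubseteq$-comparable.

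\subsection{Extending a node}

\begin{lemma}\label{lem:key}
Let $a\in T$, $k:=\iota(a)$ and $N:=12m_k$. Let $x_0<\cdots<x_{2N-1}$ be a block sequence with $\min x_0\geq k$. If $\spn{x_0,\dots,x_{2N-1}}\cap S_a=\emptyset$, then $x_q$ and $x_{q'}$ are coherent for some $q\neq q'$.
\end{lemma}

\begin{proof}
Write $m:=m_k$. For $0<q<2N$ and $\xi\in\F$, let
\[
\tau_q(\xi):=(\max x_{q-1},\,\min x_q,\,\xi).
\]
For each $j<2N$, choose non-zero scalars $\alpha_0,\dots,\alpha_{2N-1}$ one after another so that $t_j:=\sum_q\alpha_qx_q$ satisfies
\[
\pat(t_j)=\bigcup_{q<2N}\pat(x_q)\ \cup\ \{\tau_q(\mu):0<q\leq j\}\ \cup\ \{\tau_q(1):j<q<2N\}.
\]
As $\mu\neq1$, we have $\osc(t_j)=\osc(t_0)+j$. Fix $j<N$ such that $N$ divides $\osc(t_j)$, and put
\[
t:=t_j,\qquad t':=t_{j+N},\qquad J:=\{j+1,\dots,j+N\}.
\]
The pattern of $t'$ is obtained from that of $t$ by replacing $\tau_q(1)$ with $\tau_q(\mu)$ for all $q\in J$. So $d(t,t')=2N=24m$.

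Both $t$ and $t'$ satisfy (S1) and (S2), and neither is in $S_a$. Hence there are $b,b'$ with $\iota(b),\iota(b')>k$, and vectors $w\in C_b$ and $w'\in C_{b'}$, such that
\begin{equation}\label{eq:near}
d(t,w)\leq m\quad\text{and}\quad d(t',w')\leq m.
\end{equation}
It follows that $d(w,w')\leq26m$. By Lemma \ref{lem:separated} and \eqref{eq:growth}, this forces $b=b'$. Since $C_b\neq\emptyset$, we have $b\in T$. Let $l:=\iota(b)$, and write
\[
w=u+s,\qquad w'=u'+s',\qquad\text{where }u,u'\in\spn{b}\text{ and }s,s'\in S_b.
\]
Note that $u=w\res[0,l)$ and $u'=w'\res[0,l)$. We will find two of the vectors $x_q$ in $\spn{b}$.

Call $q\in J$ \emph{good} if $\max x_{q-1}<l$, $\tau_q(1)\in\pat(w)$ and $\tau_q(\mu)\in\pat(w')$.

\begin{claim}\label{cl:count}
All but at most $4m$ elements of $J$ are good.
\end{claim}

\begin{proof}
For $v\in E^\times$, let $o(v)$ count the triples of $\pat(v)$ which start at some $i\geq l$ and have a label other than $1$. Then $|o(v)-o(v')|\leq d(v,v')$ for all $v,v'$. We have $o(w)=\osc(s)$ and $o(w')=\osc(s')$, and both are multiples of $12m_l$ by (S2). They differ by at most $26m<12m_l$, so they are equal. By \eqref{eq:near},
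\[
|\{q\in J:\max x_{q-1}\geq l\}|=o(t')-o(t)\leq2m.
\]
Also by \eqref{eq:near}, at most $m$ elements $q\in J$ have $\tau_q(1)\notin\pat(w)$, and at most $m$ have $\tau_q(\mu)\notin\pat(w')$.
\end{proof}

\begin{claim}\label{cl:end}
If $q$ is good, then $\max x_{q-1}=\max y$ for some term $y$ of $b$.
\end{claim}

\begin{proof}
The number $i:=\max x_{q-1}$ is less than $l$ and lies in the supports of both $w$ and $w'$. So $i\in\supp(y)$ for a unique term $y$ of $b$, and $y$ has a non-zero coefficient in both $u$ and $u'$. By (P3), $\pat(y)\subseteq\pat(w)\cap\pat(w')$. If $i<\max y$, then some triple of $\pat(y)$ starts at $i$. By (P1), this triple equals both $\tau_q(1)$ and $\tau_q(\mu)$, which is impossible.
\end{proof}

\begin{claim}\label{cl:in}
If $q$ and $q+1$ are good and $\pat(x_q)\subseteq\pat(w)$, then $x_q\in\spn{b}$.
\end{claim}

\begin{proof}
Let $I$ be the interval $(\max x_{q-1},\max x_q]$. Since $\tau_q(1)\in\pat(w)$, the least element of $\supp(w)\cap I$ is $\min x_q$. By (P3), $w\res I$ is a non-zero multiple of $x_q$. Since $q+1$ is good, $\max x_q<l$, and so $w\res I=u\res I$. By Claim \ref{cl:end} for $q$ and $q+1$, the support of each term of $b$ is either included in $I$ or disjoint from $I$. Therefore $u\res I\in\spn{b}$.
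\end{proof}

There are $12m-1$ values of $q$ with $q,q+1\in J$. By Claim \ref{cl:count}, for at most $8m$ of them is $q$ or $q+1$ not good. The sets $\pat(x_q)$ are pairwise disjoint subsets of $\pat(t)$, so by \eqref{eq:near} at most $m$ of them fail to be included in $\pat(w)$. Thus Claim \ref{cl:in} applies to at least $3m-1\geq2$ values of $q$. As $b\in T$, the corresponding vectors are coherent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let $[T]\subseteq E^{[\infty]}$ be the set of infinite branches of $T$, and put
\[
\A:=\{\spn{B}:B\in[T]\}.
\]
If a subspace $U$ meets $S_a$ for every $a\in T$, then we can start from $\emptyset$ and repeatedly append a normalised vector of $U\cap S_a$ to the current node $a$. Hence:
\begin{equation}\label{eq:branch}
\text{if $U\cap S_a\neq\emptyset$ for all $a\in T$, then $U$ contains a member of $\A$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
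\underline{$\A$ is almost disjoint:} Let $B,B'\in[T]$ be distinct, and let $c$ be their longest common initial segment. If $x\in\spn{B}\cap\spn{B'}$ is non-zero, then $\nu(x)\sqsubseteq c$ by Lemma \ref{lem:node}. So $\spn{B}\cap\spn{B'}=\spn{c}$.

\smallskip
\underline{$\A$ is maximal:} Let $U$ be an infinite-dimensional subspace. By \eqref{eq:branch}, we may assume that $U\cap S_a=\emptyset$ for some $a\in T$. Take a block sequence $(x_n)_{n<\omega}$ in $U$ with $\min x_0\geq\iota(a)$. Colour each pair of its terms according to whether they are coherent. By Lemma \ref{lem:key}, every infinite subsequence has a coherent pair. So Ramsey's theorem gives an infinite $H\subseteq\omega$ such that the vectors $x_n$, $n\in H$, are pairwise coherent.

The nodes $\nu(x_n)$, $n\in H$, therefore form a chain. Their lengths are unbounded, since the $x_n$ are linearly independent. Their union is a branch $B$ with $x_n\in\spn{B}$ for all $n\in H$. Thus $U$ is compatible with $\spn{B}$.

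\smallskip
\underline{$\A$ is infinite:} By maximality, there is a branch $B=(y_n)_{n<\omega}$. By \eqref{eq:index} and (S1), none of the numbers $\max y_n+1$ lies in the support of a vector of $\spn{B}$. So $\spn{e_{\max y_n+1}:n<\omega}$ meets $\spn{B}$ trivially, and maximality gives $|\A|\geq2$. By Theorem \ref{thm:nonM}, $\A$ is uncountable. We have now shown that $\A$ is mad.

\smallskip
\underline{$\A$ is closed:} The set $[T]$ is closed in $E^{[\infty]}$. So is $\{B\in E^{[\infty]}:\spn{B}\in\A\}$, which is its preimage under the continuous map normalising each term. Next, an infinite-dimensional subspace $U$ is in $\A$ iff for all $x,y\in E^\times$,
\[
x,y\in U\implies x\text{ and }y\text{ are coherent and }\spn{\nu(x)}\subseteq U.
\]
Members of $\A$ satisfy this by Lemma \ref{lem:node}. Conversely, if it holds, then the union of the nodes $\nu(x)$, $x\in U^\times$, is a branch spanning $U$. For each pair $x,y$, the displayed condition on $U$ is closed in $2^E$.

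\smallskip
\underline{$\A$ is completely separable:} By \eqref{eq:branch}, it is enough to prove that
\begin{equation}\label{eq:meets}
\text{every $\A$-positive subspace $U$ meets $S_a$ for every $a\in T$.}
\end{equation}
Let $N:=12m_{\iota(a)}$. Choose distinct branches $B_0,\dots,B_{2N-1}$ whose spans are compatible with $U$. Choose $n$ such that the nodes $B_q\res n$ are pairwise distinct. Now pick $x_0<\cdots<x_{2N-1}$ with $\min x_0\geq\iota(a)$ and
\[
x_q\in(U\cap\spn{B_q})\setminus\spn{B_q\res n}.
\]
By Lemma \ref{lem:node}, $\nu(x_q)$ extends $B_q\res n$, so no two of the $x_q$ are coherent. By Lemma \ref{lem:key}, their span meets $S_a$.

\smallskip
\underline{$\A$ is not full:} Let $Y:=E^\times\setminus S_\emptyset$. If $B=(y_n)_{n<\omega}\in[T]$, then each non-zero vector of $\spn{y_n:n\geq1}$ lies in $C_{B\res i}$ for some $i\geq1$. By Lemma \ref{lem:separated}, it does not lie in $C_\emptyset=S_\emptyset$. Hence $\spn{y_n:n\geq1}^\times\subseteq Y$.

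Every block subspace is compatible with the span of some branch $(y_n)_{n<\omega}$, and so contains a block subspace of $\spn{y_n:n\geq1}$. Thus $Y$ is $\HH(\A)$-dense below every element of $\HH(\A)$. However, by \eqref{eq:meets}, no $B\in\HH(\A)$ satisfies $\spn{B}^\times\subseteq Y$.
\end{proof}

\section{Mad families in Solovay's model}\label{sec:solovay}

We return to $\F=\F_2$. Let $\kappa$ be inaccessible and let $G$ be $\Coll$-generic over $\VV$. A \emph{small extension} of $\VV$ is a model $\VV[H]$, where $H\in\VV[G]$ is generic over $\VV$ for a partial order of size less than $\kappa$. We use the following standard facts from \cite{So70}.
\begin{enumerate}
\item[(L1)] Every real of $\VV[G]$ lies in a small extension of $\VV$.
\item[(L2)] If $M$ is a small extension of $\VV$, then $\kappa$ is inaccessible in $M$ and $\VV[G]$ is a $\Coll$-generic extension of $M$. So (L1) and (L2) also hold with $M$ in place of $\VV$.
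\item[(L3)] For such $M$, a statement with parameters in $M$ holds in $\VV[G]$ iff $M$ satisfies that $\Coll$ forces it.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:solovay}]
Work in $\VV[G]$. Suppose that $\A=\{V:\phi(V,z,\alpha)\}$ is mad, where $z$ is a real and $\alpha$ is a finite sequence of ordinals. Let $\phi^*(V)$ be the statement that $\Coll$ forces $\phi(\check V,\check z,\check\alpha)$. Fix distinct $V_0,V_1\in\A$ and a small extension $M$ containing $z$, $V_0$ and $V_1$.

Apply Lemma \ref{lem:idempotent} inside $M$, with $U=E$, to obtain an idempotent ultrafilter $p$ of $M$. In $\VV[G]$, the family $p$ still links $V_0$ and $V_1$, and it is countable. Enumerate it as $\{Y_i:i<\omega\}$.

\begin{claim}
Some $V\in\A$ meets every $Y_i$.
\end{claim}

\begin{proof}
We choose linearly independent vectors $x_n$ so that $\spn{x_i,\dots,x_n}^\times\subseteq Y_i^\star$ for all $i\leq n$. At step $n$, apply \eqref{eq:GG} in $M$ to $Y_i$ and $\spn{x_j:i\leq j<n}$, for each $i\leq n$. This shows that the vectors $x_n$ satisfying these inclusions form a member of $p$. That set is infinite, so we can take $x_n$ outside $\spn{x_j:j<n}$.

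Let $V\in\A$ be compatible with $\spn{x_n:n<\omega}$. For each $i$, the space $V$ contains a non-zero vector of $\spn{x_n:n\geq i}$, and this vector is in $Y_i$.
\end{proof}

By (L1) over $M$, we have $V=\dot V^H$, where $H\in\VV[G]$ is generic over $M$ for some $\QQ\in M$ of size less than $\kappa$, and $\dot V\in M$ is a $\QQ$-name for a subset of $E$. By (L3), $M[H]\models\phi^*(V)$. So some $s^*\in H$ forces over $M$ that $\phi^*(\dot V)$ holds and that $\dot V$ meets every member of $\check p$.

Let $\PP:=\{s\in\QQ:s\leq s^*\}$ and $Z(s):=\{x\in E:s\Vdash\check x\in\dot V\}$. For $s\in\PP$, the set $Z^+(s)$ lies in $M$, and $s$ forces that $\dot V$ is included in it. Hence $E\setminus Z^+(s)\notin p$, that is, $Z^+(s)\in p$.

Only countably many dense subsets of $\PP$ lie in $M$. By Lemma \ref{lem:two}, there is a decreasing sequence $(s_n)_{n<\omega}$ meeting all of them such that $V':=\bigcup_nZ(s_n)$ spans an $\A$-positive subspace. This sequence generates a filter $H'\ni s^*$ which is $\QQ$-generic over $M$, and $V'=\dot V^{H'}$. Thus $M[H']\models\phi^*(V')$, and $V'\in\A$ by (L3). But a member of $\A$ is never $\A$-positive, a contradiction.

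Finally, every set in $\LR$ is definable from a real and ordinals. A family in $\LR$ is mad there iff it is mad in $\VV[G]$, since the two models have the same subspaces of $E$.
\end{proof}

\section{Further remarks and open problems}\label{sec:end}

Over a field other than $\F_2$, full mad families exist by Theorem \ref{thm:yung}, and none is analytic by \cite{S19}. Theorem \ref{thm:main}(2) shows that fullness cannot be dropped from the latter result, or even replaced by complete separability. Our non-full family is closed and uncountable, so it has size $\mathfrak{c}$.

\begin{prob}
Let $\F\neq\F_2$. Is it consistent that some mad family of subspaces of size less than $\mathfrak{c}$ is not full?
\end{prob}

Theorem \ref{thm:nonM} gives $\nonM\leq\avec^*\leq\avec$. It does not decide Smythe's question of whether the last two cardinals are equal. Since fullness and definability both depend on the field, it is also natural to ask the following.

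\begin{prob}
Is it consistent that $\mathfrak{a}_{\mathrm{vec},\F_2}\neq\mathfrak{a}_{\mathrm{vec},\F_3}$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{B87} T. Bartoszy\'nski, \emph{Combinatorial aspects of measure and category}, Fund. Math. \textbf{127} (1987), 225--239.

\bibitem{B10} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BG17} J. Brendle and L. M. Garc\'ia \'Avila, \emph{Forcing-theoretic aspects of Hindman's theorem}, J. Math. Soc. Japan \textbf{69} (2017), 1247--1280.

\bibitem{HiSt} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{HS16} H. Horowitz and S. Shelah, \emph{A Borel maximal eventually different family}, arXiv:1605.07123.

\bibitem{HS22} H. Horowitz and S. Shelah, \emph{On the definability of mad families of vector spaces}, Ann. Pure Appl. Logic \textbf{173} (2022); arXiv:1811.03753.

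\bibitem{LNPS} C. Laflamme, L. Nguyen Van Th\'e, M. Pouzet and N. Sauer, \emph{Partitions and indivisibility properties of countable dimensional vector spaces}, J. Combin. Theory Ser. A \textbf{118} (2011), 67--77.

\bibitem{M77} A. R. D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{MR77} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.

\bibitem{S18} I. B. Smythe, \emph{A local Ramsey theory for block sequences}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8859--8893.

\bibitem{S19} I. B. Smythe, \emph{Madness in vector spaces}, J. Symb. Log. \textbf{84} (2019), 1590--1611; arXiv:1712.00057.

\bibitem{So70} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\bibitem{T18} A. T\"ornquist, \emph{Definability and almost disjoint families}, Adv. Math. \textbf{330} (2018), 61--73.

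\bibitem{Y25} C. Yung, \emph{Full mad families of vector spaces and two local Ramsey theories}, arXiv:2503.24207 (2025).

\end{thebibliography}

\end{document}
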